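\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Relative Zariski Open Objects without Gabriel Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
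\maketitle
\setcounter{secnumdepth}{-1}

\section{Abstract}
Let $A$ be a commutative monoid in a closed symmetric monoidal category. Under suitable hypotheses, Marty \cite{M} showed that the Zariski open subobjects of $\Spec(A)$, in the sense of To\"en and Vaqui\'e, are unions of localizations $\Spec(A_f)$ and correspond to the open sets of the space of prime ideals of $A$. We give a short, self-contained proof. It replaces enriched sheaf theory by one elementary criterion for a flat family to reflect isomorphisms. It also needs fewer hypotheses: the category need not be regular, and its unit need not be projective.

\tableofcontents

\section{Introduction}
The affine schemes of To\"en and Vaqui\'e \cite{TV} are the formal duals of commutative monoids in a complete and cocomplete closed symmetric monoidal category $(\cC,\otimes,1)$. Their open immersions are dual to the flat epimorphisms of finite presentation, a definition which mentions neither fractions nor prime ideals. Marty's theorem \cite{M} recovers both. We prove it under the following hypothesis.
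\begin{quote}
\textbf{(H)} The functor $M\mapsto M_0:=\Hom_{\cC}(1,M)$ reflects isomorphisms and preserves filtered colimits.
\end{quote}

\begin{thm}[see \ref{basis}]\label{T1}
Assume \textup{(H)} and let $A$ be a commutative monoid. Every Zariski open subobject of $\Spec(A)$ is a union of subobjects $\Spec(A_f)$ with $f\in A_0$. If it is affine, finitely many of them cover it.
\end{thm}

\begin{thm}[see \ref{space}]\label{T2}
Assume \textup{(H)}. The prime ideals of $A$, with closed sets $V(q)=\{p : q\subset p\}$, form a sober space $\Lp(A)$. Its locale of open sets is isomorphic to the poset of Zariski open subobjects of $\Spec(A)$.
\end{thm}

These are Theorems 3.7 and 3.13 of \cite{M}, proved there for \emph{strong relative contexts}. Such a category satisfies (H) and further conditions that we do not use, notably regularity in the sense of Barr and preservation of regular epimorphisms by $(-)_0$. The word ``strong'' means that $(-)_0$ reflects isomorphisms. It is a standing assumption in \cite[\S3.2]{M}, although the introduction of that paper omits it. Example \ref{graded} shows that both theorems fail without it.

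Marty's proof is the only one we know in this generality. It develops a calculus of images and generators, and then applies the theorem of Borceux and Quinteiro \cite{BQ}, which matches enriched localizations with Gabriel filters. It goes on to compute unions of localizations, to identify the filters that come from open subobjects, and to show that these filters are determined by their primes. None of these steps is needed here. We show that a flat family reflects isomorphisms as soon as it detects proper ideals (Proposition \ref{crit}), using one pullback and one diagonal. This criterion produces the coverings by localizations. It also shows that a Zariski open morphism $A\to B$ becomes invertible after localizing at any prime that comes from $B$. Both theorems follow directly.

The plan comes from commutative algebra, where a flat local homomorphism is faithfully flat and a faithfully flat epimorphism is invertible; see \cite[IV.1.2]{La} and \cite[Tags 00HR, 04VU]{St}. Vezzani \cite{V} carried it out for monoids in sets, using quotients special to that case, and our Proposition \ref{local} follows his outline. For semirings, Zelich \cite{Z} proves that flat epimorphisms of finite presentation are open immersions, and gives a criterion for faithful flatness by maximal ideals \cite[Proposition 1.3.4]{Z}. We have seen only the statements of these two results, and their proofs may be close to ours in that case. Coulembier \cite[Lemma 2.3.5]{C} has a similar criterion in an abelian setting. Lorscheid \cite{Lo} gives a short proof of Theorem \ref{T2} for semirings, with open subobjects built from localizations by definition, so that Theorem \ref{T1} does not arise. Our contribution is to run the classical plan with finite limits and filtered colimits in place of quotients and images. Hypothesis (H) then allows every step to be checked on elements.

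\section{Preliminaries}
Throughout, $\cC$ is as in the introduction and satisfies (H). Monoids and algebras are commutative. We use the usual formal properties of modules over a monoid $A$. Limits and colimits of modules, and filtered colimits of algebras, are computed in $\cC$. The product $\otimes_A$ preserves colimits in each variable and is the coproduct of $A$-algebras. In particular, $A\to B$ is an epimorphism of monoids if and only if $B\to B\otimes_AB$ is invertible.

An \emph{element} $x\in M$ of a module is a member of $M_0=\Hom_A(A,M)$. The set $A_0$ is an ordinary commutative monoid, and it acts on every module by natural endomorphisms. The functor $(-)_0$ preserves limits, and this has the following consequence.
\begin{quote}
\textbf{(E)} A morphism $L\to M$ factors through a submodule $N\subset M$ if and only if it sends the elements of $L$ to elements of $N$.
\end{quote}
Indeed, the second condition says that the monomorphism $L\times_MN\to L$ is bijective on elements, hence invertible. Thus submodules are determined by their elements, and they form a set. Their intersections, inverse images and directed unions are computed on elements. For a directed union, note that $\colim N_i\to M$ is injective on elements. Its diagonal is therefore invertible, so it is a monomorphism.

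We recall the definitions of \cite{TV}. A morphism of monoids $A\to B$ is \emph{flat} if $-\otimes_AB$ preserves finite limits. It is \emph{finitely presented} if $\Hom_{A\text{-alg}}(B,-)$ preserves filtered colimits. It is \emph{Zariski open} if it is a flat, finitely presented epimorphism. (Marty requires an enriched form of flatness. The appendix shows that this gives the same open morphisms.) Flat morphisms and epimorphisms are stable under base change. A family $(A\to B_i)$ is \emph{conservative} if the functors $-\otimes_AB_i$ jointly reflect isomorphisms. A \emph{covering} is a family of Zariski open morphisms with a finite conservative subfamily.

The functor $\Spec(A)=\Hom(A,-)$ on monoids is a sheaf for these coverings \cite[2.11]{TV}. A subsheaf is therefore the same thing as a class $U$ of $A$-algebras with two properties:
\begin{itemize}
\item if $R\in U$ and $R\to R'$ is a morphism of $A$-algebras, then $R'\in U$;
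\item if $(R\to R_j)$ is a covering and every $R_j\in U$, then $R\in U$.
\end{itemize}
A \emph{Zariski open subobject} of $\Spec(A)$ is the sheaf image of $\coprod_i\Spec(B_i)\to\Spec(A)$ for some family of Zariski open morphisms $A\to B_i$. In other words, it is the smallest subsheaf containing all the $B_i$. We call it the \emph{union} of the $\Spec(B_i)$.

\setcounter{secnumdepth}{2}
\section{Algebraic Structures}
This section checks that prime ideals and fractions behave as they do for rings.

\subsection{Prime Ideals}
\begin{definition}
An \emph{ideal} of $A$ is a submodule of $A$. For ideals $q,q',p$, we write $qq'\subset p$ if the multiplication $q\otimes q'\to A$ factors through $p$. A proper ideal $p$ is \emph{prime} if $qq'\subset p$ implies $q\subset p$ or $q'\subset p$.
\end{definition}

By (E), an ideal is proper if and only if it omits $1$, and it then contains no invertible element. For $a\in A$, let $(p:a)$ be the inverse image of $p$ under $a:A\to A$. It is an ideal, and its elements are the $y$ with $ay\in p$.

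\begin{lemma}\label{prime}
A proper ideal $p$ is prime if and only if $ab\in p$ implies $a\in p$ or $b\in p$. Every proper ideal is contained in a prime ideal.
\end{lemma}
\begin{proof}
First, $qq'\subset p$ if and only if $xy\in p$ for all $x\in q$ and $y\in q'$. To see this, apply (E) in $\cC$ to $q\to\iHom(q',A)$ and the subobject $\iHom(q',p)$, and then apply it to each $x:q'\to A$. So the condition on elements implies that $p$ is prime. Conversely, let $p$ be prime and $ab\in p$. Put $q'=(p:a)$ and $q=\bigcap_{y\in q'}(p:y)$. Then $a\in q$, $b\in q'$ and $qq'\subset p$, so $a\in p$ or $b\in p$.

A directed union of proper ideals omits $1$. By Zorn's lemma, every proper ideal lies in a maximal proper ideal $m$. If $ab\in m$ and $b\notin m$, then $(m:a)$ strictly contains $m$. It therefore contains $1$, and $a\in m$.
\end{proof}

It follows that the inverse image of a prime ideal under a morphism of monoids is prime. For $f\in A$ and $E\subset A_0$, put
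\[
D(f)=\{p\text{ prime}: f\notin p\},\qquad D(E)=\bigcup_{f\in E}D(f).
\]
Since $D(fg)=D(f)\cap D(g)$ and $D(1)$ contains every prime, the $D(E)$ are the open sets of a topology. The complement of $D(E)$ is $V(q)$, where $q$ is the smallest ideal containing $E$, and every ideal $q$ arises from $E=q_0$. So this space is $\Lp(A)$.

\subsection{Localizations}
The construction below is standard; compare \cite[\S1.3]{M}, \cite[\S6.1]{D} and \cite[\S5.8.3]{B}.

\begin{lemma}\label{loc}
Let $S$ be a submonoid of $A_0$. There is a flat $A$-algebra $S^{-1}A$ with the following properties.
\begin{enumerate}
\item For every module $M$, the elements of $S^{-1}M:=M\otimes_AS^{-1}A$ are the fractions $x/s$ with $x\in M$ and $s\in S$. Here $x/s=y/t$ if and only if $rtx=rsy$ for some $r\in S$.
\item There is exactly one morphism of $A$-algebras $S^{-1}A\to R$ if the elements of $S$ become invertible in $R$, and there is none otherwise.
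\end{enumerate}
\end{lemma}
\begin{proof}
Consider the filtered category with set of objects $S$ and an arrow $t:s\to st$ for all $s,t\in S$. Send each object to the module $A$ and the arrow $t$ to multiplication by $t$, and let $L$ be the colimit. Then $M\otimes_AL$ is the colimit of the same diagram with $M$ in place of $A$. By (H), its elements are as in (i). Also by (H), $-\otimes_AL$ preserves finite limits, since filtered colimits of sets do. Finally $S$ acts bijectively on fractions, hence invertibly on $L$.

Let $N$ be a module on which $S$ acts invertibly. Then
\[
\Hom_A(M\otimes_AL,N)=\lim\Hom_A(M,N)=\Hom_A(M,N),
\]
because the limit is cofiltered with bijective transition maps. Put $e=1/1\in L$. By induction on $n$, evaluation at $e\otimes\dots\otimes e$ is a bijection $\Hom_A(L^{\otimes_An},N)\to N_0$.

For $N=L$, this gives a product $L\otimes_AL\to L$ with $e\otimes e\mapsto e$. It is unital, commutative and associative by injectivity for $n=1,2,3$. We take this algebra as $S^{-1}A$. The elements of $S$ are invertible in it, hence in every algebra to which it maps. Conversely, if they are invertible in $R$, take $N=R$. There is a unique linear map $L\to R$ with $e\mapsto1$, and it is multiplicative by injectivity for $n=2$.
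\end{proof}

When $S$ consists of the powers of $f$, we write $M_f$ for $S^{-1}M$.

\begin{corollary}\label{cor}
Let $f\in A$, let $S$ be a submonoid of $A_0$, and let $u:A\to R$ be an algebra.
\begin{enumerate}
\item The morphism $A\to A_f$ is Zariski open, and $R_f$ is the localization of $R$ at $u(f)$.
\item The algebra $S^{-1}A$ is the filtered colimit of the $A_s$, where $S$ is preordered by divisibility.
\item If an ideal $q$ of $R$ contains no element of $u(S)$, then $S^{-1}q$ is a proper ideal of $S^{-1}R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Flatness is part of Lemma \ref{loc}, and the rest of (i) and (ii) follows from the universal property. For finite presentation, note that by (H) an element which is invertible in a filtered colimit of algebras is invertible at some stage. In (iii), $S^{-1}q$ is an ideal by flatness. An equality $1=x/s$ with $x\in q$ would give $u(rs)=rx\in q$ for some $r\in S$.
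\end{proof}

\section{Flat Families}

\subsection{A Criterion for Conservativity}
Let $u:A\to B$ be flat and let $q$ be an ideal of $A$. Then $qB:=q\otimes_AB$ is an ideal of $B$. By adjunction and (E), it is the smallest ideal containing $u(x)$ for all $x\in q$.

\begin{proposition}\label{crit}
A family of flat morphisms $(A\to B_i)$ is conservative if and only if, for every proper ideal $q$ of $A$, some $qB_i$ is proper.
\end{proposition}
\begin{proof}
Call a morphism of $A$-modules a \emph{local isomorphism} if every functor $-\otimes_AB_i$ makes it invertible. The condition says that an inclusion of an ideal $q\to A$ is invertible whenever it is a local isomorphism. So it is necessary.

Assume the condition, and let $\varphi:M\to N$ be a local isomorphism. By flatness, the pullbacks of $\varphi$ and its diagonal $M\to M\times_NM$ are local isomorphisms too.

Suppose first that $\varphi$ is a monomorphism, and let $x\in N$. The pullback of $\varphi$ along $x:A\to N$ is the inclusion of an ideal, so it is invertible. This means that $x\in M$. Thus $\varphi$ is bijective on elements, hence invertible.

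In general, this case applies to the diagonal of $\varphi$, which is always a monomorphism. So the diagonal is invertible, that is, $\varphi$ is a monomorphism. The first case now applies to $\varphi$ itself.
\end{proof}

Both devices in this proof are familiar. The pullback along $x$ is the ideal of denominators of $x$, on which Gabriel's theory of localization is built. The diagonal is the usual way to see that flatness preserves monomorphisms, as in \cite[\S2]{BJ}.

\subsection{Coverings by Localizations}
\begin{definition}
A subset $E\subset A_0$ is \emph{unimodular in} an $A$-algebra $R$ if no proper ideal of $R$ contains its image. By Lemma \ref{prime}, it is enough to test prime ideals.
\end{definition}

\begin{corollary}\label{cover}
If $E$ is unimodular in $R$, then $(R\to R_f)_{f\in E}$ is a covering.
\end{corollary}
\begin{proof}
Consider the ideals of $R$ generated by the finite subsets of $E$. Their directed union contains the image of $E$, hence contains $1$. So some finite $F\subset E$ is unimodular in $R$. Let $q$ be a proper ideal of $R$ and choose a prime $P\supset q$. Some $f\in F$ maps outside $P$, and so do all its powers. Then $qR_f=q_f$ is proper by Corollary \ref{cor}(iii). By Proposition \ref{crit}, the family indexed by $F$ is conservative.
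\end{proof}

\subsection{Local Structure of Zariski Open Morphisms}
\begin{proposition}\label{local}
Let $u:A\to B$ be Zariski open and let $P$ be a prime ideal of $B$. There exist $f\in A$ with $u(f)\notin P$ and a morphism of $A$-algebras $B\to A_f$.
\end{proposition}
\begin{proof}
Let $S=\{s\in A: u(s)\notin P\}$, which is a submonoid of $A_0$. The base change $v:S^{-1}A\to S^{-1}B$ of $u$ is a flat epimorphism.

Let $q$ be a proper ideal of $S^{-1}A$. If $a/s\in q$, then $a/1\in q$ is not invertible, so $a\notin S$ and $u(a)\in P$. Thus $v$ sends the elements of $q$ into $S^{-1}P$, which is a proper ideal by Corollary \ref{cor}(iii). By Proposition \ref{crit}, extension of scalars along $v$ reflects isomorphisms. This functor makes $v$ invertible, because $v$ is an epimorphism. Hence $v$ is invertible.

We obtain a morphism of $A$-algebras
\[
B\longrightarrow S^{-1}B\simeq S^{-1}A=\colim_{f\in S}A_f .
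\]
As $B$ is finitely presented, it factors through some $A_f$ with $f\in S$.
\end{proof}

\section{Classification of Zariski Open Objects}
For $E\subset A_0$, let $U(E)$ be the union of the $\Spec(A_f)$ with $f\in E$. It is a Zariski open subobject of $\Spec(A)$ by Corollary \ref{cor}(i).

\subsection{A Basis of Open Subobjects}
\begin{theorem}\label{basis}
If $A\to B$ is Zariski open, then $B$ has a finite covering by morphisms of $A$-algebras $B\to A_f$. Every Zariski open subobject of $\Spec(A)$ is of the form $U(E)$.
\end{theorem}
\begin{proof}
Let $E_B$ be the set of $f\in A$ for which there is a morphism of $A$-algebras $B\to A_f$. By Proposition \ref{local}, $E_B$ is unimodular in $B$. By Corollary \ref{cover}, $(B\to B_f)_{f\in E_B}$ is a covering, and by definition so is a finite subfamily. For $f\in E_B$ we have
\[
B_f=B\otimes_AA_f\simeq(B\otimes_AB)\otimes_BA_f\simeq A_f .
\]
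This proves the first assertion and shows that $\Spec(B)=U(E_B)$. The union of a family $\Spec(B_i)$ is then $U(\bigcup_iE_{B_i})$.
\end{proof}

\subsection{The Zariski Space}
\begin{theorem}\label{space}
The rule $D(E)\mapsto U(E)$ is an isomorphism from the poset of open sets of $\Lp(A)$ to the poset of Zariski open subobjects of $\Spec(A)$. The space $\Lp(A)$ is sober.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{points}
R\in U(E)\iff E\text{ is unimodular in }R .
\end{equation}
Let $T$ be the class of algebras satisfying the right-hand side. Corollary \ref{cover} gives $T\subset U(E)$, since $A_f$ maps to $R_f$. The class $T$ contains $A_f$ for $f\in E$, so it remains to see that $T$ is a subsheaf. It is stable under morphisms, since the inverse image of a proper ideal is proper. Let $(R\to R_j)$ be a covering with $R\notin T$. Then $E$ maps into a proper ideal $q$ of $R$. Some $qR_j$ is proper by Proposition \ref{crit}, so $R_j\notin T$. This proves \eqref{points}.

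Suppose that $D(E)\subset D(E')$ and $R\notin U(E')$. Then $E'$ maps into a prime of $R$. The inverse image of this prime in $A$ contains $E'$, hence contains $E$. So $R\notin U(E)$, and we conclude that $U(E)\subset U(E')$.

Suppose instead that some prime $p$ lies in $D(E)$ but not in $D(E')$. Choose $f\in E$ with $f\notin p$. Then $E'$ maps into the proper ideal $p_f$ of $A_f$, so $A_f$ belongs to $U(E)$ but not to $U(E')$.

Thus $D(E)\subset D(E')$ if and only if $U(E)\subset U(E')$. The rule is therefore a well-defined embedding of posets, and it is surjective by Theorem \ref{basis}.

Finally, let $Z\subset\Lp(A)$ be closed and irreducible, and let $p$ be the intersection of its members, so that $Z=V(p)$. We have $f\notin p$ if and only if $D(f)$ meets $Z$. By irreducibility these $f$ form a submonoid of $A_0$, so $p$ is prime. The closure of a prime $p'$ is $V(p')$, which determines $p'$. Hence $p$ is the unique generic point of $Z$.
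\end{proof}

\subsection{Examples of Contexts}
These examples illustrate the hypothesis and play no part in the proof.

\begin{example}
Hypothesis (H) holds for sets, abelian groups and $\mathbb{N}$-modules, which give the cases of monoids, rings and semirings. It also holds for quasi-coherent sheaves on the punctured affine plane over a field, since that scheme is noetherian and quasi-affine. This last category is not a relative context in the sense of \cite{M}, because the epimorphism $(x,y):\mathcal{O}^2\to\mathcal{O}$ is not surjective on global sections.
\end{example}

\begin{example}\label{graded}
Vector spaces over a field $K$, graded by $\mathbb{Z}$ or by $\mathbb{N}$, form relative contexts in which $(-)_0$ does not reflect isomorphisms. Take $A=K[x]$ with $x$ of degree $1$.

With $\mathbb{Z}$-gradings, $A\to K[x,x^{-1}]$ is Zariski open, while every $A_f$ with $f\in A_0=K$ is $A$ or $0$. So the conclusion of Theorem \ref{T1} fails.

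With $\mathbb{N}$-gradings, let $A\to B$ be a flat epimorphism. Then $K\to B/xB$ is an epimorphism, so $B/xB$ is spanned by $1$. By induction on the degree, $A\to B$ is surjective. By flatness, $x$ acts injectively on $B$, so $B$ is $A$ or $0$. There are thus only two Zariski open subobjects, while $\Lp(A)=\{0,(x)\}$ has three open sets. So the conclusion of Theorem \ref{T2} fails.
\end{example}

\setcounter{secnumdepth}{-1}
\section{Appendix -- Enriched Flatness}
Write $M^k=\iHom(k,M)$ for an $A$-module $M$ and an object $k$ of $\cC$. In \cite[\S1.4]{M}, a Zariski open morphism $u:A\to B$ is required to be \emph{$\cC$-flat}. This means that $u$ is flat and that the canonical map
\[
c_u:M^k\otimes_AB\longrightarrow(M\otimes_AB)^k
\]
is invertible for every $M$ and every finitely presented $k$.

\begin{propA}
Every Zariski open morphism is $\cC$-flat. Hence the open morphisms, coverings and open subobjects of \cite{M} are those used above.
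\end{propA}
\begin{proof}
For a localization, the map induced by $c_u$ on elements is
\[
\colim\Hom_{\cC}(k,M)\longrightarrow\Hom_{\cC}(k,\colim M),
\]
where the colimit is the filtered one of Lemma \ref{loc}. It is bijective because $k$ is finitely presented. In general, Theorem \ref{basis} gives a covering by localizations $w:B\to B_f$ such that each $wu$ is also a localization. We have $c_{wu}=c_w\circ(c_u\otimes_BB_f)$, so every $c_u\otimes_BB_f$ is invertible. Since a covering is conservative, $c_u$ is invertible.
\end{proof}

\end{document}
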